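\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Twisted Hodge groups of Hilbert schemes of points on surfaces\\ via abelian surfaces}
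\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Fu's formula for the twisted Hodge groups of the Hilbert schemes (Douady spaces) of points on a compact complex surface. The isomorphism is given by integrating differential forms over incidence varieties. Its bijectivity follows from a local statement on the symmetric power, which we check on disjoint unions of abelian surfaces. There, translation invariance reduces it to a short computation in singular cohomology. Hodge modules, perverse sheaves and the decomposition theorem are not used. The same argument gives the formula for nested Hilbert schemes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hilbert schemes of points on surfaces}

For a complex surface $S$, write $\Hilb^nS$ for the Douady space of its subspaces of length $n$, write $\varpi\colon S^n\to S^{(n)}$ for the quotient by $\SG_n$, and let
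\[
\pi\colon \Hilb^nS\to S^{(n)}
\]
be the Hilbert--Chow morphism. If $L$ is a holomorphic line bundle on $S$, then $L^{\boxtimes n}$ descends to the line bundle $L_{(n)}=(\varpi_*L^{\boxtimes n})^{\SG_n}$ on $S^{(n)}$, and we put $L_n=\pi^*L_{(n)}$.

The following invariants of $\Hilb^nS$ have been computed from those of $S$.
\begin{itemize}
\item \textit{Betti numbers and Hodge structures}, for algebraic $S$, by G\"ottsche \cite{Got} and G\"ottsche--Soergel \cite{GS}. Nakajima \cite{Nak} and Grojnowski \cite{Gro} constructed a geometric basis of the cohomology.
\item \textit{Singular cohomology} for any complex surface, and \textit{Chow motives} for algebraic surfaces, by de Cataldo--Migliorini \cite{dCM00,dCM02}.
\item \textit{Cohomology with values in rank one local systems}, by Nieper-Wi{\ss}kirchen \cite{NW}.
\item \textit{Hochschild homology with coefficients in $L_n$}, for projective $S$, by Belmans--Fu--Krug \cite{BFK}.
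\item \textit{Dolbeault cohomology with coefficients in $L_n$}, for any compact $S$, by Fu \cite{Fu}. This settled a conjecture of Boissi\`ere \cite{Boi} in the corrected form proposed in \cite{BFK}.
\end{itemize}
Fu's proof rests on Saito's theory of Hodge modules. The purpose of this paper is to give an elementary one.

\subsection{Main result: twisted Hodge groups and numbers}

For a line bundle $\mathcal L$ on a complex manifold $M$, set
\[
H^{p,q}(M,\mathcal L)=H^q(M,\Omega^p_M\otimes\mathcal L),\qquad
\HH(M,\mathcal L)=\bigoplus_{p,q}H^{p,q}(M,\mathcal L)\,x^py^q .
\]
Symmetric powers follow the super sign rule, the parity being that of the total degree in $x$ and $y$.

\begin{theorem}[{\cite[Theorem 1.1]{Fu}}]\label{thm:main}
For every compact complex surface $S$ and every holomorphic line bundle $L$ on $S$, there is a canonical isomorphism of tri-graded vector spaces
\begin{equation}\label{eq:main}
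\Phi_{S,L}\colon\ \Sym^\bullet\Big(\bigoplus_{k\geq1}\HH(S,L^{\otimes k})\,(xy)^{k-1}t^k\Big)\ \xrightarrow{\ \sim\ }\ \bigoplus_{n\geq0}\HH(\Hilb^nS,L_n)\,t^n .
\end{equation}
\end{theorem}

The map is explicit: see \eqref{eq:formula}. Comparing dimensions $h^{p,q}=\dim H^{p,q}$ gives the corrected conjecture of Boissi\`ere.

\begin{cor}[{\cite[Theorem 1.2]{Fu}}]
For $S$ and $L$ as above,
\[
\sum_{n,p,q}h^{p,q}(\Hilb^nS,L_n)\,x^py^qt^n=\prod_{k\geq1}\prod_{p,q=0}^{2}\big(1-(-1)^{p+q}x^{p+k-1}y^{q+k-1}t^k\big)^{-(-1)^{p+q}h^{p,q}(S,L^{\otimes k})}.
\]
\end{cor}

Let $\Hilb^{n,n+1}S$ be the space of pairs $\xi\subset\xi'$ of lengths $n$ and $n+1$. Let $\phi$ send such a pair to $\xi$, and let $\rho$ send it to the point of $S$ where $\xi$ and $\xi'$ differ.

\begin{theorem}[{\cite[Theorem 1.4]{Fu}}]\label{thm:nested}
For holomorphic line bundles $L,L'$ on a compact complex surface $S$, there is a canonical isomorphism of tri-graded vector spaces
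\[
\bigoplus_{n\geq 0}\HH(\Hilb^{n,n+1}S,\phi^*L_n\otimes\rho^*L')\,t^n\cong
\Big(\bigoplus_{n\geq 0}\HH(\Hilb^nS,L_n)\,t^n\Big)\otimes\Big(\bigoplus_{j\geq0}\HH(S,L^{\otimes j}\otimes L')\,(xyt)^j\Big).
\]
\end{theorem}

\subsection{Method of proof}

Integration over incidence varieties defines a morphism of Dolbeault complexes on $S^{(n)}$ which is linear over $\OO_{S^{(n)}}$ (Section \ref{sec:corr}). It is enough to show that this morphism is a quasi-isomorphism. That statement is local and does not mention $L$, so we may test it on a surface of our choice.

Suppose that it fails at some cycle, and take such a cycle with as many distinct points as possible. Move each of these points into its own copy of an abelian surface. On the relevant component of the symmetric power, the cone of our morphism is then supported on a single free orbit of the translation group. An equivariant sheaf on such an orbit is a trivial vector bundle, so the cone has non-zero global cohomology (Section \ref{sec:proof}). This contradicts the classical case of Theorem \ref{thm:main}, in which $S$ is projective and $L$ is trivial. We prove that case too, in Section \ref{sec:untwisted}. As a result, the only facts about Hilbert schemes quoted in the proof of Theorem \ref{thm:main} are (H1)--(H3) below. In particular G\"ottsche's formula and the Heisenberg relations are not assumed.

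\begin{rmk}[Relation to earlier work]
Deducing Theorem \ref{thm:main} from a description of $\R\pi_*\Omega^p$ by the projection formula is Fu's strategy. He obtains that description \cite[Proposition 5.6]{Fu} from the decomposition theorem for Hodge modules, the strictness of direct images, and a comparison with reflexive differentials.

The incidence varieties and the argument of Section \ref{sec:untwisted} are due to de Cataldo and Migliorini \cite{dCM02,dCM04}, following Nakajima and Grojnowski. The closest model for our approach is \cite{dCM00}, which decomposes the direct image of the \emph{constant} sheaf by an explicit morphism of complexes and checks it on a bidisk.

The step that is new, to our knowledge, is the reduction to abelian surfaces in \S\ref{subsec:reduction}. It lets us avoid composing correspondences in coherent cohomology, which would require a theory such as the one built by Chatzistamatiou and R\"ulling \cite{CR} for algebraic varieties. We compose correspondences only in the singular cohomology of projective manifolds.
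\end{rmk}

\section{Incidence correspondences}\label{sec:corr}

\subsection{Basic definitions and notations}

A \emph{surface} is a two-dimensional complex manifold with countable topology, possibly disconnected or non-compact. Fix $n$ and write $X=\Hilb^nS$ and $Y=S^{(n)}$. For $U\subset S$ open, $U^{(n)}$ is open in $Y$ and its preimage in $X$ is $\Hilb^nU$. For a disjoint union,
\begin{equation}\label{eq:disjoint}
\Hilb^n(U\sqcup U')=\bigsqcup_{a+b=n}\Hilb^aU\times\Hilb^bU',
\end{equation}
and likewise for symmetric powers. Let $M_m\subset\Hilb^mS$ be the reduced locus of subspaces supported at a single point, and let $B_m\subset M_m$ be the reduced locus where that point is prescribed. We use three classical results.
\begin{enumerate}[label=(H\arabic*)]
\item $X$ is a complex manifold of dimension $2n$ and $\pi$ is proper. If $S$ is projective, so is $X$. (Fogarty \cite{Fog}; see \cite{dCM00} for the analytic case.)
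\item $B_m$ is irreducible of dimension $m-1$. (Brian\c{c}on \cite{Bri}.)
\item If $S$ is connected and projective, then $[M_m]\cdot[B_m]=(-1)^{m-1}m$ in $\Hilb^mS$. (Ellingsrud--Str{\o}mme \cite[Theorem 1.1]{ES}.)
\end{enumerate}

Let $\lambda=(\lambda_1\geq\dots\geq\lambda_\ell)$ be a partition of $n$, of length $\ell=\ell(\lambda)$, with $a_k$ parts equal to $k$. Put
\[
S^\lambda=S^\ell,\qquad \SG_\lambda=\prod_k\SG_{a_k},\qquad c_\lambda=n-\ell=\sum_k(k-1)a_k .
\]
The group $\SG_\lambda$ acts on $S^\lambda$ by permuting the factors with equal $\lambda_i$, and the finite map
\[
\iota_\lambda\colon S^\lambda\to Y,\qquad (s_1,\dots,s_\ell)\mapsto\sum_i\lambda_is_i,
\]
is $\SG_\lambda$-invariant. Let $S^\lambda_\circ\subset S^\lambda$ be the locus where the $s_i$ are distinct. The sets $Y_\lambda=\iota_\lambda(S^\lambda_\circ)$ form a partition of $Y$.

Define $\Gamma_\lambda\subset S^\lambda\times X$ as the closure of $S^\lambda_\circ\times_YX$, with its reduced structure. It is a union of irreducible components of $S^\lambda\times_YX$. By \eqref{eq:disjoint} and translation in coordinate charts, $\Gamma_\lambda$ is locally trivial over $S^\lambda_\circ$, with fibre
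\[
F_\lambda=B_{\lambda_1}\times\dots\times B_{\lambda_\ell}.
\]
By (H2), $F_\lambda$ is irreducible of dimension $c_\lambda$. Thus $\Gamma_\lambda$ has pure dimension $n+\ell$.

\subsection{A morphism of Dolbeault complexes}

Let $W\subset Y$ be open and let $\alpha$ be a smooth form on $\iota_\lambda^{-1}(W)$. Define a current $\Gamma_{\lambda*}\alpha$ on $\pi^{-1}(W)$ by
\begin{equation}\label{eq:current}
\langle\Gamma_{\lambda*}\alpha,\beta\rangle=\int_{\Gamma_\lambda}\pr_1^*\alpha\wedge\pr_2^*\beta ,
\end{equation}
where $\beta$ is a smooth form with compact support in $\pi^{-1}(W)$. The integrand has compact support because $\Gamma_\lambda\to X$ is proper. By Lelong's theorem, integration over an analytic set of pure dimension $d$ is a closed current of bidimension $(d,d)$ \cite[Chapter III, \S2]{Dem}. Therefore $\Gamma_{\lambda*}$ raises bidegrees by $(c_\lambda,c_\lambda)$ and commutes with $d$ and $\bar\partial$. It is $\SG_\lambda$-invariant, since $\Gamma_\lambda$ is $\SG_\lambda$-stable. It is also $\OO_Y$-linear, since $\iota_\lambda\circ\pr_1=\pi\circ\pr_2$ on $\Gamma_\lambda$.

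Write $\mathcal E$ for sheaves of smooth forms and $\mathcal D$ for sheaves of currents. For each $p$ we have obtained a morphism of bounded complexes of $\OO_Y$-modules, with differential $\bar\partial$:
\begin{equation}\label{eq:Phi}
\Phi^p_S=\sum_\lambda\Gamma_{\lambda*}\colon\quad
\bigoplus_{\lambda\vdash n}\big(\iota_{\lambda*}\mathcal E_{S^\lambda}^{\,p-c_\lambda,\,\bullet-c_\lambda}\big)^{\SG_\lambda}\longrightarrow\pi_*\mathcal D_X^{\,p,\bullet}.
\end{equation}
The construction is local: an open embedding $U\hookrightarrow S$ identifies $\Phi^p_U$ with the restriction of $\Phi^p_S$ to $U^{(n)}$. In particular, $\Phi^p_S$ commutes with automorphisms of $S$.

All terms in \eqref{eq:Phi} are modules over the sheaf of smooth functions on the complex space $Y$. So they are fine sheaves, and they remain so after tensoring with a line bundle. By Dolbeault's lemma, for forms and for currents, the map on $q$-th cohomology sheaves is
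\begin{equation}\label{eq:sheaves}
\cH^q(\Phi^p_S)\colon\ \bigoplus_{c_\lambda=q}\big(\iota_{\lambda*}\Omega^{p-q}_{S^\lambda}\big)^{\SG_\lambda}\longrightarrow R^q\pi_*\Omega^p_X .
\end{equation}
Both sheaves are coherent, by Grauert's theorem.

\subsection{Global sections}

Let $S$ be compact and let $L$ be a line bundle on it. The map $\iota_\lambda$ factors through $S^n$ by repeating $s_i$ exactly $\lambda_i$ times, and $\varpi^*L_{(n)}=L^{\boxtimes n}$. Hence
\[
\iota_\lambda^*L_{(n)}=L^{\otimes\lambda_1}\boxtimes\dots\boxtimes L^{\otimes\lambda_\ell}=:L^\lambda,
\]
with $\SG_\lambda$ acting by permutation of the factors. Tensor \eqref{eq:Phi} with $L_{(n)}$, take global sections and pass to cohomology. The projection formula gives maps
\begin{equation}\label{eq:global}
\bigoplus_{\lambda\vdash n}H^{p-c_\lambda,\,q-c_\lambda}(S^\lambda,L^\lambda)^{\SG_\lambda}\longrightarrow H^{p,q}(X,L_n).
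\end{equation}
Identify invariants with coinvariants by the natural map. Since permuting differential forms obeys the super sign rule, the K\"unneth formula yields
\[
\HH(S^\lambda,L^\lambda)^{\SG_\lambda}\,(xy)^{c_\lambda}t^n=\bigotimes_{k}\Sym^{a_k}\big(\HH(S,L^{\otimes k})\,(xy)^{k-1}t^k\big).
\]
The sum of these spaces over all partitions of all $n$ is the left-hand side of \eqref{eq:main}. We define $\Phi_{S,L}$ as the sum of the maps \eqref{eq:global}. Explicitly, for $\alpha_i\in\HH(S,L^{\otimes\lambda_i})$ placed in the summand $k=\lambda_i$,
\begin{equation}\label{eq:formula}
\Phi_{S,L}(\alpha_1\cdots\alpha_\ell)=\Gamma_{\lambda*}(\alpha_1\times\dots\times\alpha_\ell).
\end{equation}
This map preserves the three gradings and involves no choices.

\section{The untwisted projective case}\label{sec:untwisted}

The following result is classical \cite{Nak,Gro,dCM02}. The proof uses the orthogonality relations of \cite[\S5.1]{dCM02} and a count of the components of $X\times_YX$, in the manner of \cite{dCM02,dCM04}.

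\begin{prop}\label{prop:untwisted}
If $S$ is a projective surface, not necessarily connected, then $\Phi_{S,\OO_S}$ is bijective.
\end{prop}

\begin{proof}
For $S=S'\sqcup S''$, the variety $\Gamma_\lambda$ is a disjoint union of products of the corresponding varieties for $S'$ and $S''$. So \eqref{eq:disjoint}, \eqref{eq:formula} and the K\"unneth formula give $\Phi_{S,\OO}=\Phi_{S',\OO}\otimes\Phi_{S'',\OO}$, and we may assume that $S$ is connected.

On a projective manifold, $H^{p,q}$ is the subspace of de Rham cohomology represented by closed forms, or closed currents, of type $(p,q)$. Formula \eqref{eq:current} respects this identification. It therefore suffices to show that the maps
\[
u_\lambda=\Gamma_{\lambda*}\colon V_\lambda:=H^*(S^\lambda,\CC)^{\SG_\lambda}\to H^*(X,\CC)
\]
give an isomorphism $\bigoplus_\lambda V_\lambda\cong H^*(X,\CC)$. Let $v_\lambda\colon H^*(X,\CC)\to V_\lambda$ be induced by the transpose of $\Gamma_\lambda$.

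Recall that the composite of correspondences of dimensions $d$ and $d'$ through a projective manifold $M$ is represented by a cycle of dimension $d+d'-\dim M$, supported on the set-theoretic composite \cite[\S\S8.1, 16.1]{Ful}.

\smallskip
\emph{Step 1: injectivity.} The map $v_\mu u_\lambda$ is induced by a cycle of dimension $\ell(\lambda)+\ell(\mu)$ on $S^\lambda\times_YS^\mu$. This space is finite over $\overline{Y_\lambda}\cap\overline{Y_\mu}$. If $\lambda\neq\mu$, then $\overline{Y_\lambda}$ and $\overline{Y_\mu}$ are distinct irreducible varieties of dimensions $2\ell(\lambda)$ and $2\ell(\mu)$. Their intersection has dimension less than $\ell(\lambda)+\ell(\mu)$, so $v_\mu u_\lambda=0$.

If $\lambda=\mu$, the components of dimension $2\ell$ of $S^\lambda\times_YS^\lambda$ are the graphs of the elements of $\SG_\lambda$. So $v_\lambda u_\lambda$ acts on $V_\lambda$ as a scalar $m_\lambda$. Apply it to $1$ and pair the result with the class of a point of $S^\lambda_\circ$:
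\[
m_\lambda=\int_Xu_\lambda(1)\cdot u_\lambda([\mathrm{pt}])=|\SG_\lambda|\;\big[\,\overline{\pi^{-1}(Y_\lambda)}\,\big]\cdot[F_\lambda].
\]
This intersection number can be computed in a neighbourhood $\prod_i\Hilb^{\lambda_i}U_i$ of $F_\lambda$, where the $U_i\subset S$ are disjoint balls. There the first cycle is $\prod_iM_{\lambda_i}$ and the second is $\prod_iB_{\lambda_i}$. By (H3),
\[
m_\lambda=|\SG_\lambda|\prod_i(-1)^{\lambda_i-1}\lambda_i\neq0 .
\]
Hence $\sum_\lambda u_\lambda$ is injective, and the operators $e_\lambda=m_\lambda^{-1}u_\lambda v_\lambda$ are non-zero orthogonal idempotents.

\smallskip
\emph{Step 2: surjectivity.} Let $E\subset\operatorname{End}H^*(X,\CC)$ be the span of the operators induced by the $2n$-dimensional subvarieties of $X\times_YX$. The part of $X\times_YX$ over $Y_\lambda$ is irreducible of dimension $2\ell+2c_\lambda=2n$, because it is a fibre bundle with fibre $F_\lambda\times F_\lambda$. So $\dim E$ is at most the number of partitions of $n$.

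Each $e_\lambda$ lies in $E$, since $2(n+\ell)-2\ell=2n$. The $e_\lambda$ are linearly independent, so they form a basis of $E$. The identity lies in $E$, being induced by the diagonal. It is thus a linear combination of the $e_\lambda$, and the images of the $u_\lambda$ span $H^*(X,\CC)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Equivariant sheaves on a free orbit}

\begin{lemma}\label{lem:orbit}
Let an abelian variety $G$ act on a projective variety, and let $Z$ be an orbit with trivial stabilizers. Every non-zero $G$-equivariant coherent sheaf $\cF$ supported on $Z$ has a non-zero global section.
\end{lemma}

\begin{proof}
Let $I$ be the ideal sheaf of $Z$, and let $k\geq 0$ be the largest integer with $I^k\cF\neq0$. The subsheaf $\cF'=I^k\cF$ is killed by $I$, so it is an equivariant coherent sheaf on $Z\cong G$. The equivariant structure is an isomorphism $\sigma^*\cF'\cong\pr_2^*\cF'$ on $G\times G$, where $\sigma$ is the addition. Restricting it to $G\times\{0\}$ shows that $\cF'$ is a trivial vector bundle.
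\end{proof}

\subsection{Reduction to abelian surfaces}\label{subsec:reduction}

\begin{prop}\label{prop:local}
For every surface $S$ and all $n,p$, the morphism $\Phi^p_S$ is a quasi-isomorphism. Thus
\[
\R\pi_*\Omega^p_{\Hilb^nS}\cong\bigoplus_{\lambda\vdash n}\big(\iota_{\lambda*}\Omega^{p-c_\lambda}_{S^\lambda}\big)^{\SG_\lambda}[-c_\lambda].
\]
\end{prop}

\begin{proof}
Fix $n$ and $p$, and let $\cK_S$ be the cone of $\Phi^p_S$. Suppose that there are a surface $S$ and a point $z\in S^{(n)}$ at which $\cK_S$ is not exact. Among all such pairs $(S,z)$, choose one for which the number $r\leq n$ of distinct points of $z$ is largest. Write $z=m_1s_1+\dots+m_rs_r$.

\smallskip
\emph{Step 1: changing the surface.} Let $T=A_1\sqcup\dots\sqcup A_r$, where the $A_i$ are abelian surfaces. The abelian variety $G=A_1\times\dots\times A_r$ acts on $T$, the $i$-th factor translating $A_i$. Consider
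\[
Z=\{m_1w_1+\dots+m_rw_r\mid w_i\in A_i\}\ \subset\ N=A_1^{(m_1)}\times\dots\times A_r^{(m_r)} .
\]
Here $N$ is a connected component of $T^{(n)}$, and $Z$ is a $G$-orbit with trivial stabilizers. Put $\cK=\cK_T|_N$.

Choose disjoint balls $U_i\ni s_i$ in $S$ and open embeddings $U_i\hookrightarrow A_i$. Then $U=\bigsqcup_iU_i$ is open in both $S$ and $T$, so $\cK_S$ and $\cK_T$ agree on $U^{(n)}$. Hence $\cK$ is not exact at some point of $Z$. On the other hand, every cycle in $N\setminus Z$ has more than $r$ distinct points. By the choice of $r$, the complex $\cK$ is exact on $N\setminus Z$.

\smallskip
\emph{Step 2: producing a cohomology class.} Let $q$ be the least integer with $\cH^q(\cK)\neq0$. On $N$ we have an exact sequence
\begin{equation}\label{eq:cone}
0\to\coker\cH^q(\Phi^p_T)\to\cH^q(\cK)\to\ker\cH^{q+1}(\Phi^p_T)\to0 .
\end{equation}
The maps $\pi$ and $\iota_\lambda$ are $G$-equivariant, so the source and target of \eqref{eq:sheaves} are $G$-equivariant coherent sheaves. By GAGA we may treat them algebraically. The map between them commutes with every $g\in G$, by the naturality of \eqref{eq:Phi}. As $G$ is reduced, it is a morphism of equivariant sheaves.\footnote{The required identity of morphisms on $G\times N$ holds on each slice $\{g\}\times N$. This suffices: if $C$ is the coordinate ring of an affine open subset of $G$ and $V$ is a vector space, an element of $C\otimes_\CC V$ that vanishes at every closed point is zero.}

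So the two outer terms of \eqref{eq:cone} are equivariant coherent sheaves supported on $Z$. Either the left one is non-zero, or $\cH^q(\cK)$ is equal to the right one. In both cases Lemma \ref{lem:orbit} gives a non-zero global section of $\cH^q(\cK)$. Since $\cK$ consists of fine sheaves and has no cohomology sheaves below degree $q$,
\[
H^q\big(\Gamma(N,\cK)\big)=H^0\big(N,\cH^q(\cK)\big)\neq0 .
\]

\emph{Step 3: the contradiction.} By Proposition \ref{prop:untwisted} for the projective surface $T$, the morphism $\Phi^p_T$ is a quasi-isomorphism on global sections. So the complex $\Gamma(T^{(n)},\cK_T)$ is exact, and so is its direct summand $\Gamma(N,\cK)$. This contradicts Step 2.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:local}, $\Phi^p_S\otimes L_{(n)}$ is a quasi-isomorphism between bounded complexes of fine sheaves. It is therefore a quasi-isomorphism on global sections. This says that all the maps \eqref{eq:global} are bijective, and $\Phi_{S,L}$ is their sum.
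\end{proof}

\section{Nested Hilbert schemes}

\subsection{Basic definitions}

In this section $X=\Hilb^{n,n+1}S$, which is smooth of dimension $2n+2$ by \cite{Che}. It maps properly to $Y=S^{(n)}\times S$ by $(\pi\circ\phi,\rho)$. Let $M_{j,j+1}\subset\Hilb^{j,j+1}S$ be the reduced preimage of $M_{j+1}$ under the projection $\psi$ to $\Hilb^{j+1}S$, and let $B_{j,j+1}$ be its fibre over a point of $S$.

For connected projective $S$, it is shown in \cite[\S2]{ES} that $M_{j,j+1}$ is irreducible, that $\psi$ maps it birationally onto $M_{j+1}$, and that $\psi^*[M_{j+1}]=(j+1)[M_{j,j+1}]$. Over $\CC^2\subset\mathbb P^2$, translation identifies $M_{j,j+1}$ with $\CC^2\times B_{j,j+1}$. Hence $B_{j,j+1}$ is irreducible of dimension $j$ and maps birationally onto $B_{j+1}$. The projection formula and (H3) then give
\begin{equation}\label{eq:nestednumber}
[M_{j,j+1}]\cdot[B_{j,j+1}]=(-1)^j .
\end{equation}

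\subsection{Proof of Theorem \ref{thm:nested}}

\emph{Step 1: the morphism.} Replace partitions by pairs $\nu=(\lambda,j)$, where $0\leq j\leq n$ and $\lambda\vdash n-j$ has length $\ell$. Put $S^\nu=S^\lambda\times S$, $\SG_\nu=\SG_\lambda$, $c_\nu=n-\ell=c_\lambda+j$, and
\[
\iota_\nu(s_1,\dots,s_\ell,s)=\Big(\sum_i\lambda_is_i+js,\ s\Big).
\]
Let $S^\nu_\circ$ be the locus where all $\ell+1$ points are distinct. The images $Y_\nu=\iota_\nu(S^\nu_\circ)$ partition $Y$, and the fibres of $\iota_\nu$ over $Y_\nu$ are $\SG_\nu$-orbits. The closure $\Gamma_\nu$ of $S^\nu_\circ\times_YX$ is locally trivial over $S^\nu_\circ$, with irreducible fibre $F_\lambda\times B_{j,j+1}$ of dimension $c_\nu$. Formula \eqref{eq:current} now defines a morphism \eqref{eq:Phi} with $\nu$ in place of $\lambda$.

\smallskip
\emph{Step 2: the untwisted projective case.} Let $S$ be connected and projective. We have $\dim S^\nu+2c_\nu=\dim X$, and the $\overline{Y_\nu}$ are distinct irreducible varieties. So the dimension counts in both steps of the proof of Proposition \ref{prop:untwisted} are unchanged. By \eqref{eq:nestednumber}, the scalar in the first step is $m_\nu=(-1)^jm_\lambda\neq0$. Hence our morphism is a quasi-isomorphism on global sections.

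For disconnected $S$, each component of $X$ is the product of a nested Hilbert scheme of one component of $S$ with ordinary Hilbert schemes of the others. The same conclusion follows by the K\"unneth formula and Proposition \ref{prop:untwisted}.

\smallskip
\emph{Step 3: arbitrary surfaces.} Follow the proof of Proposition \ref{prop:local}, where for $(z,s)\in Y$ the integer $r$ now counts the distinct points of $z+s$. Write $z=\sum_im_is_i$ with $s=s_1$, $m_1\geq0$, and $m_i\geq1$ for $i\geq2$. Take
\[
Z=\Big\{\Big(\sum_im_iw_i,\ w_1\Big)\ \Big|\ w_i\in A_i\Big\}\ \subset\ N=A_1^{(m_1)}\times\dots\times A_r^{(m_r)}\times A_1 .
\]
Again $Z$ is a free $G$-orbit, and every other point of $N$ involves more than $r$ distinct points. The rest of that proof applies word for word, so our morphism is a quasi-isomorphism for every $S$.

\smallskip
\emph{Step 4: the line bundles.} Tensor with $L_{(n)}\boxtimes L'$. Its pull-back to $X$ is $\phi^*L_n\otimes\rho^*L'$, and its pull-back to $S^\nu$ is $L^\lambda\boxtimes(L^{\otimes j}\otimes L')$. For compact $S$ we obtain
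\[
\HH(X,\phi^*L_n\otimes\rho^*L')\cong\bigoplus_{j=0}^n\Big(\bigoplus_{\lambda\vdash n-j}\HH(S^\lambda,L^\lambda)^{\SG_\lambda}(xy)^{c_\lambda}\Big)\otimes\HH(S,L^{\otimes j}\otimes L')\,(xy)^j .
\]
By Theorem \ref{thm:main}, the bracket is $\HH(\Hilb^{n-j}S,L_{n-j})$. Multiplying by $t^n$ and summing over $n$ finishes the proof. \qed

\section{Final remarks}

\begin{rmk}[Non-compact surfaces]
Proposition \ref{prop:local} holds for every surface, so the maps \eqref{eq:global} are bijective without any compactness assumption. Compactness of $S$ is used only in the K\"unneth formula that turns their sources into symmetric powers.
\end{rmk}

\begin{rmk}[Applications]
In \cite{Fu}, the groups $H^q(\Hilb^nS,T_{\Hilb^nS})$, the Hodge numbers of non-K\"ahler Douady spaces and the Hochschild homology with coefficients are all derived from the description of the twisted Hodge groups. These results therefore no longer depend on Hodge modules.
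\end{rmk}

\end{document}
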